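\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}\newcommand{\ee}{\mathrm e}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}
\title{Optimal stability times and fast Arnold diffusion\\for long chains of rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We determine how much of Nekhoroshev's theorem survives in long chains of weakly coupled rotators when every initial datum is admitted. For $N$ rotators with nearest-neighbour trigonometric interactions of size $\eps$ and bounded degree, all orbits are stable for a time $cN^{-A}\eps^{-3/2}$. The exponent $3/2$ is optimal: in an explicit chain of $\log_2(1/\eps)+O(1)$ rotators, an action changes by a fixed amount in time $O(\eps^{-3/2})$. For analytic nearest-neighbour interactions and every $N\geq7$ we obtain such a drift in time $\eps^{-3/2}\exp(C\eps^{-1/(N-6)})$. Locality therefore does not prevent the Nekhoroshev exponent from decaying like $1/N$. For interactions of range four the drift time falls to $\eps^{-1}$, up to a power of $\log(1/\eps)$.
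\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Nekhoroshev stability and the question of long chains}
Does a short-range interaction protect the actions of a large system? Consider an analytic perturbation of size $\eps$ of a convex integrable Hamiltonian with $N$ degrees of freedom. By Nekhoroshev's theorem \cite{N77}, the actions of \emph{every} orbit are almost constant for a time $\exp(c\eps^{-\mathfrak a})$. One may take $\mathfrak a=1/(2N)$ \cite{LN92,P93}; see \cite{BM11,X26} for refinements. For general perturbations the order $1/N$ is optimal \cite{MS03,Z11}. The estimate carries no information once $N$ is comparable to
\[
 L=\log(1/\eps).
\]
Bourgain and Kaloshin \cite{BK05} showed that long-time stability does fail in that range, by coupling one degree of freedom to a large number of others. Bounemoura \cite{Bo12} gave a further high-dimensional example.

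The systems of statistical mechanics have local interactions. Since the 1980s much work has aimed at using locality to remove the dependence on $N$; see \cite{B04} and the review \cite{CGM16}. The basic model is the chain of rotators
\begin{equation}\label{eq:H}
 H=\frac12\sum_{j=1}^Np_j^2+\eps\sum_jV_j(\theta_j,\ldots,\theta_{j+r}),
 \qquad(\theta,p)\in\TT^N\times\RR^N,
\end{equation}
where $r$ is the range. For short-range chains, Wayne proved a KAM theorem with a threshold polynomial in $1/N$ \cite{W84}, and he obtained finite-time bounds in \cite{W86}. Benettin, Fr\"ohlich and Giorgilli \cite{BFG88} proved superpolynomial stability of localized states in infinite nonresonant lattices. For the chain with cosine coupling, De Roeck and Huveneers \cite{DRH15} proved stability for all polynomial times, uniformly in $N$, outside a set of small Gibbs probability. They do not expect the exponential times of finite volume to persist.

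In each of these theorems, resonances are controlled by a restriction on the data or on the frequencies. The distinctive feature of Nekhoroshev's theorem is that it needs no such restriction. This leaves two questions. Can the exponent $\mathfrak a$ be taken independent of $N$ for short-range interactions? If not, for how long are all orbits stable when the constants may depend only polynomially on $N$? The diffusing orbits of \cite{KLS14,GG24} do not decide the matter, since they occur in lattices of pendulums, which have separatrices already at $\eps=0$.

We answer the first question negatively. For interactions of bounded degree we answer the second with the optimal power of $\eps$, both for $r=1$ and for $r\geq4$.

\subsection{Main results}
For a real function on a torus put $\|V\|_\sigma=\sum_k|\widehat V(k)|\ee^{\sigma|k|_1}$. We say that the chain \eqref{eq:H} has \emph{degree $D$} if, for all $j$, we have $\|V_j\|_0\leq1$ and $\widehat V_j(k)=0$ whenever $|k|_\infty>D$. In that case $|\dot p_j|\leq(r+1)D\eps$, so stability for times $o(\eps^{-1})$ is trivial.

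\begin{definition}\label{def:drift}
An orbit \emph{drifts in time $T$} if $|p(t)|_\infty\leq1$ on $[0,T]$ and $|p(T)-p(0)|_\infty\geq1/2000$.
\end{definition}

\begin{theorem}[The optimal time for nearest neighbours]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $D\geq2$ there are $c,A>0$ with the following property. Let $N\geq2$, $\eps>0$ and $0<\delta\leq1$. In a chain of range one and degree $D$, every orbit satisfies, at every site $a$,
\[
 |p_a(t)-p_a(0)|\leq\delta|p_a(0)|
 \qquad\text{for}\quad|t|\leq c\,\delta^3N^{-A}p_a(0)^2\,\eps^{-3/2}.
\]
\item[(b)] There are absolute constants $\nu,C>0$ with the following property. Place the angles $y_n,\ldots,y_0,\vartheta,x_0,\ldots,x_n$ in this order, and consider the potential
\begin{equation}\label{eq:V}
\begin{split}
 V={}&2^{-10}\cos32\vartheta+\nu\cos16\vartheta\,\sin y_0+\nu\cos(x_0-\vartheta)\\
 &+13\nu\sum_{j=1}^n\bigl[\cos(y_j-By_{j-1})+\cos(x_j-Bx_{j-1})\bigr]
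\end{split}
\end{equation}
with $B=2$. For every small $\eps$ there is $n$, with $N=2n+3\leq\log_2(1/\eps)+C$, such that $\frac12|p|^2+\eps V$ has an orbit that drifts in a time $T\leq C\eps^{-3/2}$.
\end{enumerate}
\end{theorem}

Part (a) has no nonresonance condition and no bound on the energy. In part (b), only the length of the chain depends on $\eps$. Varying $B$ gives a result for chains of any length.

\begin{theorem}[The Nekhoroshev exponent of a chain]\label{thm:exponent}
For every $\sigma>0$ there are $C,\eps_0>0$ with the following property. For all $N\geq7$ and $0<\eps\leq\eps_0$, some chain of $N$ rotators of range one, with $\|V_j\|_\sigma\leq1$, has an orbit that drifts in a time
\[
 T\leq\eps^{-3/2}\exp\bigl(C\eps^{-1/(N-6)}\bigr).
\]
\end{theorem}

In particular, drift in polynomial time occurs as soon as $N\geq6+L/\log L$. The last theorem shows that the restriction on the range in Theorem~\ref{thm:main}(a) cannot be dropped.

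\begin{theorem}[Range four]\label{thm:range}
For every small $\eps$ there is a chain of range four and degree $128$, with $N\leq3\log_2(1/\eps)$, which has an orbit such that
\[
 \sup_{[0,T]}|p|_\infty\leq L^4,\qquad|p(T)-p(0)|_\infty\geq1,\qquad T\leq\eps^{-1}L^{16}.
\]
\end{theorem}

The time scales are summarized below. Corollary~\ref{cor:sharp} gives the precise statements.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Interaction & Length & Optimal time for all orbits\\
\midrule
range one, analytic & $N\geq7$ fixed & $\exp(\eps^{-\mathfrak a})$, $\ \frac1{2N}\leq\mathfrak a\leq\frac1{N-6}$\\[2pt]
range one, fixed degree $D\geq32$ & $CL\leq N\leq\eps^{-o(1)}$ & $\eps^{-3/2+o(1)}$\\[2pt]
fixed range $r\geq4$ and degree $D\geq128$ & $N\geq CL$ & $\eps^{-1+o(1)}$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Contributions and outline of the proofs}
To our knowledge, the examples are the first to show that the loss of Nekhoroshev stability at $N\sim L$, found in \cite{BK05}, occurs for nearest-neighbour chains of rotators. Theorem~\ref{thm:main}(a) identifies the stability that remains.

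The exponent $3/2$ has a mechanical meaning. Phase locking turns the two halves of \eqref{eq:V} into gear trains. Each train reduces a speed of order one to a speed of order $\sqrt\eps$ in $O(L)$ steps. At that speed the pendulum $\vartheta$ can act as a commutator, which passes energy from one train to the other. A force $\eps$ at speed $\sqrt\eps$ transmits a power $\eps^{3/2}$. With range four, the fixed gears can be replaced by a gearbox that adds velocities. The force is then not reduced by the gear ratio, and the loss $\sqrt\eps$ disappears.

The stability proof shows that no nearest-neighbour mechanism transmits much more power. A resonant bond has $|p_{j+1}/p_j|$ close to one of finitely many rational numbers. We therefore measure the energy carried near a multiplicative family of levels. No finite family is closed under all resonances, so the sites that are counted must change in time. Our selection rule ensures that a slow site never affects the selection of a faster one. An extremal choice of the time interval then makes the total cost of these changes small. Quantities that are insensitive to resonant exchanges also play a central role in \cite{DRH15}.

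The examples rest on the classical method of lower and upper solutions \cite{DH06}, whose estimates do not depend on the dimension or on the length of the time interval. As in Arnold's example \cite{A64}, the force that times the pendulum vanishes at its hyperbolic equilibria. The use of extra degrees of freedom to produce a long period appears, in a different form, in \cite{MS03}. The gearbox switches according to the reflected binary code.

The examples are not translation invariant. In Theorems~\ref{thm:exponent} and~\ref{thm:range} the potentials depend on $\eps$, as is usual in such optimality results. We do not optimize $A$ or the powers of $L$, and we do not determine the optimal time for ranges two and three.

\subsection{Organization of the paper}
Section~\ref{sec:setting} fixes conventions. Sections~\ref{sec:res} and~\ref{sec:stab} prove Theorem~\ref{thm:main}(a). Section~\ref{sec:common} prepares the components of the examples, which are assembled in Sections~\ref{sec:nn} and~\ref{sec:four}. Section~\ref{sec:sharp} compares the bounds.

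\section{Setting}\label{sec:setting}
We write $\TT=\RR/2\pi\ZZ$ and lift all angles to $\RR$. With $V=\sum V_j$, the equations are $\ddot\theta=-\eps\nabla V(\theta)$ and $p=\dot\theta$. Conservation of energy shows that every orbit is global and has bounded momenta.

If $\theta(t)$ solves the equations with $\eps=1$, then
\begin{equation}\label{eq:scale}
 \theta(\sqrt\eps\,t)\quad\text{solves them with coupling }\eps.
\end{equation}
This multiplies momenta by $\sqrt\eps$ and times by $1/\sqrt\eps$. We work with $\eps=1$ and rescale at the end of each proof.

If $f\in C^{1,1}(I)$ and the interval $I$ has length $\ell$, comparison of $\dot f$ with its mean gives
\begin{equation}\label{eq:interp}
 \sup_I|\dot f|\leq\ell^{-1}\operatorname{osc}_If+\tfrac\ell2\|\ddot f\|_{L^\infty(I)}.
\end{equation}
In Sections~\ref{sec:res} and~\ref{sec:stab} the chain has range one and degree $D$, so that $|\dot p_i|\leq2D$. There the constants depend only on $D$. Afterwards they are absolute unless stated otherwise.

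\section{Resonances and an almost conserved energy}\label{sec:res}
\subsection{Multiplicative levels}
Let $G$ be the multiplicative group generated by the symmetric set $\{k/l:1\leq k,l\leq D\}$. Write $\|g\|$ for the word length, and put $G_N=\{g:\|g\|\leq N^2\}$.

We use the following case of the Baker--Feldman theorem \cite[Theorem 3.1]{Ba75}. For fixed distinct primes $\pi_1,\ldots,\pi_m$ there is $C$ such that $|\sum b_i\log\pi_i|\geq\max(2,|b|_\infty)^{-C}$ for all $b\in\ZZ^m\setminus\{0\}$.

The elements of $G_N$ involve only primes up to $D$, with exponents of modulus at most $N^2\log_2D$. Hence there is $A_1=A_1(D)\geq4$ such that $\kappa=N^{-A_1}$ satisfies
\begin{equation}\label{eq:levels}
 \#G_N\leq\kappa^{-1},\qquad|\log(g/g')|\geq4\kappa\quad(g\ne g'\text{ in }G_N).
\end{equation}

\subsection{Selection of the sites}
Fix a site $a$. A \emph{labelling} assigns labels $g_i\in G_N$ to some of the sites, among them $a$, with $g_a=1$. Two labelled sites are \emph{linked} if $\|g_i/g_j\|\leq|i-j|$.

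We mark some of the labelled sites as follows. First mark $a$. Then treat the other labelled sites in decreasing order of the real numbers $g_i$, breaking ties by the index. When $i$ is reached, consider the nearest site already treated on its left and the nearest on its right, where they exist. Mark $i$ if and only if one of these two is marked and linked to $i$.

\begin{lemma}[Marking]\label{lem:mark}
\leavevmode
\begin{enumerate}
\item[(i)] Every marked site has $\|g_i\|\leq N^2-1$.
\item[(ii)] If $j$ and $j+1$ are linked, then both or neither are marked.
\item[(iii)] Adding or removing a label $g$ at a site other than $a$ does not affect the marks of sites with labels larger than $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
A marked site is joined to $a$ by at most $N-1$ links, so $\|g_i\|\leq(N-1)^2$. This proves (i). Statement (iii) follows from the order of treatment.

For (ii), we show inductively that two linked sites which are consecutive among the treated sites have the same status. Suppose that $i$ is inserted and is linked to its left neighbour $l$. If $l$ is marked, so is $i$. Suppose that $i$ is marked and $l$ is not. Then $i$ is linked to a marked right neighbour $r$, and
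\[
 \|g_l/g_r\|\leq(i-l)+(r-i)=r-l.
\]
Thus $l$ and $r$ were consecutive and linked but had different status, a contradiction. The argument for the right neighbour is the same.
\end{proof}

\subsection{The homological equation}
Fix $v>0$ and $0<h\leq\kappa/(4N)$. The \emph{level} of a labelled site is $q_i=g_iv$. Put $\xi_i=\log|p_i|\in[-\infty,\infty)$. A labelling is \emph{compatible} with $p$ if, for all $i$ and all $g\in G_N$,
\[
 |\xi_i-\log(gv)|<\kappa/2\quad\Longrightarrow\quad i\text{ has the label }g.
\]
Choose $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi(0)=1$. For $q>0$ define the smooth even function
\[
 \Phi_q(z)=q^2\chi\bigl(h^{-1}\log(|z|/q)\bigr),\qquad\Phi_q(0)=0.
\]
For $0\leq m\leq3$ and $k\neq0$ it satisfies
\begin{equation}\label{eq:Phi}
 |\Phi_q^{(m)}|\leq Ch^{-m}q^{2-m},\qquad k\,\Phi_q'(z)=\Phi_{|k|q}'(kz).
\end{equation}
Let $q_*=C_0\sqrt N/h$, with $C_0\geq1$ large. A site is \emph{active} if it is marked and $q_i\geq q_*$. Set
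\[
 E(p)=\sum_{i\text{ active}}\Phi_{q_i}(p_i).
\]

\begin{lemma}[Almost conservation]\label{lem:energy}
There is a smooth function $S(\theta,p)$, determined by the active sites and their levels, such that $|S|\leq q_*^2$ and
\[
 \Bigl|\frac d{dt}(E+S)\Bigr|\leq CNh^{-3}
\]
whenever the labelling is compatible with $p(t)$.
\end{lemma}
\begin{proof}
For a bond $(j,j+1)$ and a Fourier mode $(k,l)$, write $\phi=k\theta_j+l\theta_{j+1}$. Then
\[
 \dot E=-\sum_{j,k,l}\ii\widehat V_j(k,l)\ee^{\ii\phi}F_{jkl},\qquad
 F_{jkl}=k\,\Phi'_{q_j}(p_j)+l\,\Phi'_{q_{j+1}}(p_{j+1}),
\]
where the term of an inactive site is omitted. Let $\Lambda_{jkl}$ be the set that contains $|k|q_j$ if $j$ is active and $k\ne0$, contains $|l|q_{j+1}$ if $j+1$ is active and $l\ne0$, and has no other elements. Since $\Phi'_\lambda$ is odd,
\begin{equation}\label{eq:divide}
 \Phi'_\lambda(kp_j)+\Phi'_\lambda(lp_{j+1})=\dot\phi\,Q_\lambda,\qquad
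 Q_\lambda=\int_0^1\Phi''_\lambda\bigl(skp_j-(1-s)lp_{j+1}\bigr)\,ds.
\end{equation}
Every $\lambda\in\Lambda_{jkl}$ is at least $1$. Hence $|Q_\lambda|\leq Ch^{-2}$ and $|\dot Q_\lambda|\leq Ch^{-3}$.

Sum the left side of \eqref{eq:divide} over $\Lambda_{jkl}$. By \eqref{eq:Phi}, each term of $F_{jkl}$ occurs exactly once. We estimate the remaining terms. By symmetry it suffices to take $j$ active, $\lambda=|k|q_j$, and the term $\Phi'_\lambda(lp_{j+1})$. This term vanishes if $l=0$. Otherwise it equals $l\,\Phi'_{gv}(p_{j+1})$, where $g=g_j|k/l|$ belongs to $G_N$ by Lemma~\ref{lem:mark}(i).

If the term is not zero, compatibility shows that $j+1$ has the label $g$. Then $j+1$ is linked to $j$, so it is marked by Lemma~\ref{lem:mark}(ii). If $gv\geq q_*$, the site $j+1$ is active and the term belongs to $F_{jkl}$. If $gv<q_*$, the term is at most $Cq_*/h$ in modulus. Therefore
\[
 F_{jkl}=\dot\phi\sum_{\lambda\in\Lambda_{jkl}}Q_\lambda+O(q_*/h).
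\]
Define $S=\operatorname{Re}\sum_{j,k,l}\widehat V_j(k,l)\ee^{\ii\phi}\sum_\lambda Q_\lambda$. Then $|S|\leq CNh^{-2}\leq q_*^2$ if $C_0$ is large. The terms containing $\dot\phi$ cancel in $\dot E+\dot S$. What is left is $O(Nh^{-3}+Nq_*/h)=O(Nh^{-3})$.
\end{proof}

\section{Stability time}\label{sec:stab}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix an orbit and put
\[
 \delta_1=\frac{\delta\kappa}{512N^2},\qquad h=\frac{\delta_1\kappa}{4N}.
\]

\emph{An extremal excursion.}
An \emph{excursion} of the site $i$ is an interval $[s,t]$ such that $p_i(s)\ne0$ and $t$ is the first time after $s$ with $|\xi_i(t)-\xi_i(s)|=\delta_1$. Let $\rho$ be the infimum of $(t-s)/p_i(s)^2$ over all excursions of all sites. We may assume that excursions exist. Since $|\dot p_i|\leq2D$, each of them satisfies
\begin{equation}\label{eq:trivial}
 \frac{t-s}{p_i(s)^2}\geq\frac{\delta_1}{4D|p_i(s)|}.
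\end{equation}
The momenta are bounded, so $\rho>0$. We claim that
\begin{equation}\label{eq:rho}
 \rho\geq ch^3/N.
\end{equation}
Choose an excursion $J=[t_0,t_1]$, of a site that we call $a$, with
\[
 |J|\leq2\rho P^2,\qquad P=|p_a(t_0)|.
\]
If $P<4q_*$, then \eqref{eq:trivial} gives $\rho\geq c\delta_1h/\sqrt N$, which implies \eqref{eq:rho}. We therefore assume $P\geq4q_*$.

\emph{Choice of the levels.}
Choose $\log v$ between $\xi_a(t_0)$ and $\xi_a(t_1)$ so that
\begin{equation}\label{eq:avoid}
 |\xi_i(t_0)-\log(gv)|>h\qquad\text{for all }i\text{ and all }g\in G_N.
\end{equation}
This is possible because the excluded values have measure at most $2hN/\kappa=\delta_1/2$. There is $t_*\in J$ with $|p_a(t_*)|=v$. Moreover $v^2\geq P^2/2\geq q_*^2$.

\emph{A time-dependent labelling.}
Write $d_{ig}(t)=|\xi_i(t)-\log(gv)|$. At time $t_0$, give the site $i$ the label $g$ if $d_{ig}\leq3\kappa/4$. Afterwards a site loses the label $g$ when $d_{ig}$ reaches $\kappa$, and an unlabelled site acquires the label $g$ when $d_{ig}$ reaches $\kappa/2$. We call such a change an \emph{event of level $gv$}.

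By \eqref{eq:levels}, the windows $d_{ig}\leq\kappa$ of one site are disjoint. The labelling is therefore well defined and compatible with $p(t)$. Since $d_{a1}\leq2\delta_1$ on $J$, the site $a$ keeps the label $1$.

Consider an event of level $q=gv$ at the site $i$. The last preceding time with $d_{ig}=3\kappa/4$ lies in $J$, and it is later than the previous event of that site. From then until the event, $\xi_i$ moves by $\kappa/4$ and $p_i^2\geq q^2/2$. This interval contains at least $\kappa/(8\delta_1)$ consecutive excursions. By the definition of $\rho$, its length is at least $\rho q^2\kappa/(16\delta_1)$. The intervals belonging to one site do not overlap. Hence $J$ contains finitely many events, and
\begin{equation}\label{eq:events}
 \sum_{\text{events}}q^2\leq\frac{16N\delta_1|J|}{\rho\kappa}\leq\frac{32N\delta_1}{\kappa}P^2.
\end{equation}

\emph{The energy balance.}
Evaluate $E+S$ with the current labelling, treating simultaneous events one at a time. By Lemma~\ref{lem:mark}(iii), an event of level $q<q_*$ changes neither $E$ nor $S$. An event of level $q\geq q_*$ changes $E+S$ by at most $Nq^2+2q_*^2\leq2Nq^2$. By \eqref{eq:events}, the jumps add up to at most $64N^2\delta_1P^2/\kappa\leq P^2/8$.

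We have $E=0$ at $t_0$ by \eqref{eq:avoid}, and $E\geq\Phi_v(v)\geq P^2/2$ at $t_*$. The values of $S$ at these two times differ by at most $2q_*^2\leq P^2/8$. Lemma~\ref{lem:energy} now gives
\[
 P^2/4\leq CNh^{-3}|J|\leq2CNh^{-3}\rho P^2.
\]
This proves \eqref{eq:rho}.

\emph{Conclusion.}
We have shown that $\rho\geq c\delta^3N^{-A}$ with $A=A(D)$. Let $i$ be any site with $p_i(0)\ne0$. For $0\leq t<\rho p_i(0)^2$ we have $|\xi_i(t)-\xi_i(0)|<\delta_1$, and hence $|p_i(t)-p_i(0)|\leq\delta|p_i(0)|$. Reversibility covers negative times, and \eqref{eq:scale} supplies the factor $\eps^{-3/2}$.
\end{proof}

\section{A common construction: barriers, gears and a commutator}\label{sec:common}
\subsection{Lower and upper solutions with a clock}
Consider a system
\begin{equation}\label{eq:sys}
 \ddot Y=F_0(Y,z),\qquad\ddot z_i=F_i(Y,z)\quad(1\leq i\leq m),
\end{equation}
with bounded continuous right sides and $|F_0|\leq b$. Given $T$ and $\omega_0$, put
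\[
 \mathcal Y=\{Y\in C^1([0,T]):Y(0)=0,\ \dot Y(0)=\omega_0,\ \operatorname{Lip}\dot Y\leq b\}.
\]
This set is convex and compact in $C^1$. Suppose that to each $Y\in\mathcal Y$ we assign functions $\alpha_i\leq\beta_i$ in $C^{1,1}([0,T])$, which depend continuously on $Y$ in the uniform norm. They are \emph{barriers} if, for almost every $t$ and every $z\in\prod_j[\alpha_j(t),\beta_j(t)]$,
\begin{equation}\label{eq:barrier}
 F_i(Y(t),z)\geq\ddot\beta_i(t)\ \text{ if }z_i=\beta_i(t),\qquad
 F_i(Y(t),z)\leq\ddot\alpha_i(t)\ \text{ if }z_i=\alpha_i(t).
\end{equation}

\begin{lemma}[Confinement]\label{lem:barrier}
If barriers exist, then \eqref{eq:sys} has a solution on $[0,T]$ with $Y\in\mathcal Y$ and $\alpha_i\leq z_i\leq\beta_i$ for all $i$.
\end{lemma}
\begin{proof}
Given $(Y,z)\in\mathcal Y\times C([0,T],\RR^m)$, let $\bar z_i(t)$ be the point of $[\alpha_i(t),\beta_i(t)]$ nearest to $z_i(t)$. Define $Y^*\in\mathcal Y$ by $\ddot Y^*=F_0(Y,\bar z)$. Define $z_i^*$ by $\ddot z_i^*=F_i(Y,\bar z)$, with $z_i^*=\beta_i$ at $0$ and $T$. This map is continuous and has relatively compact image. By Schauder's theorem it has a fixed point.

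At a fixed point, suppose that $z_i>\beta_i$ on a maximal open interval. There $\bar z_i=\beta_i$, so $z_i-\beta_i$ is convex by \eqref{eq:barrier}. It vanishes at both ends, which is a contradiction. In the same way $z_i\geq\alpha_i$. Thus $\bar z=z$.
\end{proof}

\subsection{Phase locking in a gear train}
Let $B\geq2$ be an integer. Suppose that $y_0,\ldots,y_n$ interact through the potential $K\sum_{j=1}^n\cos\psi_j$, where $\psi_j=y_j-By_{j-1}$, and that $y_j$ feels an additional force $f_j$. Put
\[
 M=\sum_{j=0}^nB^{2j},\qquad Y=M^{-1}\sum_{j=0}^nB^jy_j.
\]
Then $(Y,\psi_1,\ldots,\psi_n)$ are linear coordinates on $\RR^{n+1}$. We call $Y$ the \emph{collective angle}.

\begin{lemma}[Gear train]\label{lem:gear}
We have $M\ddot Y=\sum_jB^jf_j$ and
\begin{equation}\label{eq:gear}
 |y_j-B^jY|\leq|\psi|_\infty,\qquad|\dot y_j-B^j\dot Y|\leq|\dot\psi|_\infty.
\end{equation}
If $0<\eta\leq1$ and $K\sin\eta\geq3\max_j\sup|f_j|$, then the constants $\pm\eta$ satisfy \eqref{eq:barrier} for the coordinates $\psi_j$.
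\end{lemma}
\begin{proof}
Set $\psi_0=\psi_{n+1}=0$. Then $\ddot y_j=K\sin\psi_j-BK\sin\psi_{j+1}+f_j$. The formula for $\ddot Y$ follows by telescoping. Also
\begin{equation}\label{eq:psi}
 \ddot\psi_j=K\bigl[(1+B^2)\sin\psi_j-B\sin\psi_{j-1}-B\sin\psi_{j+1}\bigr]+f_j-Bf_{j-1}.
\end{equation}
If $\psi_j=\eta=|\psi|_\infty$, this is at least $K(B-1)^2\sin\eta-(B+1)\max|f_i|$. That is nonnegative, since $B+1\leq3(B-1)^2$. The lower face is symmetric.

The differences $e_j=y_j-B^jY$ satisfy $e_j-Be_{j-1}=\psi_j$ and $\sum B^je_j=0$. The first relation gives $|B^{-n}e_n-B^{-j}e_j|\leq B^{-j}|\psi|_\infty$ for $j<n$. Multiply by $B^{2j}$, sum, and use the second relation:
\[
 MB^{-n}|e_n|\leq\sum_{j<n}B^j|\psi|_\infty\leq B^n|\psi|_\infty.
\]
Thus $|e_n|\leq|\psi|_\infty$. The bound passes to all $j$ through $e_{j-1}=(e_j-\psi_j)/B$. It holds for the derivatives by linearity.
\end{proof}

\subsection{A pendulum with prescribed half-turns}
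For small $\mu>0$ put $\omega=1/\log(1/\mu)$. Let $W\in C^1([0,T])$ satisfy $W(0)=0$ and $\omega\leq\dot W\leq2\omega$. Suppose that a coordinate $u$ obeys
\begin{equation}\label{eq:pend}
 \ddot u=\tfrac12\sin2u+\mu\sin u\,\sin w+e,\qquad|w-W(t)|\leq\tfrac34,\quad|e|\leq\mu/16,
\end{equation}
where $w$ and $e$ may depend on all the coordinates.

\begin{lemma}[Commutator]\label{lem:comm}
There is $\mu_0>0$ such that the following holds for $\mu\leq\mu_0$. Let $0<Z_1<Z_2<\cdots$ have gaps at least $6\pi$, and put $\mathfrak n(Z)=\#\{k:Z_k\leq Z\}$. There are $C^2$ functions $\alpha\leq\beta$, depending continuously on $W$, which satisfy \eqref{eq:barrier} for \eqref{eq:pend}, and for which
\begin{equation}\label{eq:count}
 \pi\,\mathfrak n(W-6\pi)-\mu\leq\alpha\leq\beta\leq\pi\,\mathfrak n(W+6\pi)+\mu.
\end{equation}
In particular, let $\Gamma$ be an increasing bijection of $[0,\infty)$ with Lipschitz constant at most $1/100$. Then $\alpha,\beta$ can be chosen so that
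\begin{equation}\label{eq:track}
 |u/16-\Gamma(W)|\leq1/2\qquad\text{whenever }\alpha\leq u\leq\beta.
\end{equation}
\end{lemma}
\begin{proof}
Extend $W$ to a $C^1$ function on $\RR$ that is affine on both sides of $[0,T]$. Choose $W_k\in[Z_k,Z_k+2\pi)$ with $\sin W_k=(-1)^{k-1}$, and put
\[
 \tau_k^+=W^{-1}(W_k),\qquad\tau_k^-=W^{-1}(W_k+\pi).
\]
The separatrix $\varphi(s)=2\arctan\ee^s$ satisfies $\sin\varphi=1/\cosh s$ and $\ddot\varphi=\frac12\sin2\varphi$. Define
\[
 \beta(t)=\sum_{k\geq1}\varphi(t-\tau_k^+)+\frac\mu4,\qquad
 \alpha(t)=\sum_{k\geq1}\varphi(t-\tau_k^-)-\frac\mu4.
\]
Each of the sequences $\tau_k^\pm$ is positive and has gaps at least $2\pi/\omega$. The series therefore converge with their derivatives, uniformly in $t\in[0,T]$ and in $W$. This gives continuity in $W$. Since $\tau_k^+<\tau_k^-$, we have $\alpha\leq\beta$.

Consider the terms with $|t-\tau_k^\pm|\geq\pi/\omega$. In total they differ from their limits $0$ or $\pi$ by $O(\ee^{-\pi/\omega})=O(\mu^3)$, and their second derivatives sum to $O(\mu^3)$. They include all terms with $|Z_k-W(t)|\geq6\pi$. This proves \eqref{eq:count}.

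Given $t$, let $\tau_k^+$ be the nearest centre. Write $s=t-\tau_k^+$ and $\lambda=1/\cosh s$. Then
\[
 \beta=(k-1)\pi+\varphi(s)+\mu/4+O(\mu^3),\qquad\ddot\beta=\tfrac12\sin2\varphi(s)+O(\mu^3).
\]
Since $\cos2\varphi=1-2\lambda^2$ and $(-1)^{k-1}\sin w=\cos(w-W_k)$, we obtain
\begin{equation}\label{eq:margin}
 \tfrac12\sin2\beta+\mu\sin\beta\sin w-\ddot\beta
 =\mu\Bigl[\tfrac14-\tfrac12\lambda^2+\lambda\cos(w-W_k)\Bigr]+O(\mu^2).
\end{equation}
If $|s|\geq3$, then $\lambda\leq1/10$ and the bracket exceeds $1/8$. If $|s|\leq3$, then $|w-W_k|\leq3/4+6\omega\leq1$. The cosine is then at least $1/2$, and the bracket is at least $1/4$. In both cases \eqref{eq:margin} exceeds $\mu/16\geq|e|$ for small $\mu$. For $\alpha$, the same calculation gives the negative of the right side of \eqref{eq:margin}, with $\tau_k^-$ and $W_k+\pi$ in place of $\tau_k^+$ and $W_k$. This proves \eqref{eq:barrier}.

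For the last assertion take $Z_k=\Gamma^{-1}(k\pi/16)$. The gaps are at least $100\pi/16>6\pi$, and $\mathfrak n(W)=\lfloor16\Gamma(W)/\pi\rfloor$. Thus \eqref{eq:count} gives $|u-16\Gamma(W)|\leq2\pi+\mu\leq8$.
\end{proof}

\section{The nearest-neighbour example: construction and drift time}\label{sec:nn}
\subsection{Two gear trains joined by a commutator}
\begin{proposition}\label{prop:nn}
There is $0<\nu_0\leq1/32$ with the following property. Let $B\geq2$ and $n\geq1$ be integers, and let $0<\nu\leq\nu_0B^{-2}$. Put
\[
 \mu=256\nu,\qquad\omega=1/\log(1/\mu),\qquad R=B^n\omega.
\]
Then the chain \eqref{eq:V} with $\eps=1$ has an orbit on an interval $[0,T]$ such that
\[
 |p|_\infty\leq2R+5,\qquad\dot x_n(T)-\dot x_n(0)\geq\frac R{200}-10,\qquad T\leq\frac{R^2}{\omega\nu}.
\]
\end{proposition}
\begin{proof}
Let $(Y,\psi^y)$ and $(X,\psi^x)$ be the coordinates of Lemma~\ref{lem:gear} for the two trains, and put $u=16\vartheta$. In each train $K=13\nu$, $|f_0|\leq\nu$, and $f_j=0$ for $j\geq1$. The other equations are
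\begin{align*}
 M\ddot Y&=-\nu\cos u\,\cos y_0,\qquad M\ddot X=\nu\sin(x_0-\vartheta),\\
 \ddot u&=\tfrac12\sin2u+\mu\sin u\,\sin y_0-\tfrac\mu{16}\sin(x_0-\vartheta).
\end{align*}
We apply Lemma~\ref{lem:barrier} to $z=(\psi^y,\psi^x,u,X)$, with
\[
 b=\nu/M,\qquad\omega_0=3\omega/2,\qquad T=M\omega/(2\nu).
\]
Every $Y\in\mathcal Y$ has $\omega\leq\dot Y\leq2\omega$. Since $B^{2n}\leq M\leq2B^{2n}$, we have $B^n\leq T\leq R^2/(\omega\nu)$ if $\nu_0$ is small.

Let $\Gamma(Z)=Z^2/(400\omega T)$ on $[0,2\omega T]$, continued with slope $1/100$. Put $\gamma(t)=\Gamma(Y(t))$. Then
\begin{equation}\label{eq:gamma}
 \dot\gamma(0)=0,\qquad\dot\gamma(T)\geq\frac\omega{200},\qquad0\leq\dot\gamma\leq\frac\omega{50},\qquad
 |\ddot\gamma|\leq\frac{4\omega^2}{200\omega T}+\frac b{100}=\frac\nu{20M}.
\end{equation}

\emph{The barriers.}
For $\psi^y$ and $\psi^x$ we take $\pm1/4$. Lemma~\ref{lem:gear} applies because $13\sin(1/4)>3$. In the box we then have $|y_0-Y|\leq1/4$ and $|x_0-X|\leq1/4$.

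The equation for $u$ is therefore of the form \eqref{eq:pend}, with $W=Y$. We take the barriers of \eqref{eq:track}, so that $|\vartheta-\gamma|\leq1/2$ in the box.

For $X$ we take $\gamma\pm\pi/2$. On these two faces,
\[
 \pm\nu\sin(x_0-\vartheta)\geq\nu\cos(3/4)>M|\ddot\gamma|,
\]
which is \eqref{eq:barrier}. Lemma~\ref{lem:barrier} gives an orbit that stays in the box.

\emph{The velocities.}
By \eqref{eq:psi} and $B^2\nu\leq1/32$, both trains have $|\ddot\psi|_\infty\leq1$. Apply \eqref{eq:interp} with $\ell=1$ to $\psi_j$ and to $\vartheta-\gamma$, and with $\ell=B^n$ to $X-\gamma$. This gives
\[
 |\dot\psi|_\infty\leq1,\qquad|\dot\vartheta-\dot\gamma|\leq2,\qquad|\dot X-\dot\gamma|\leq\pi B^{-n}+B^n\nu/M\leq4B^{-n}.
\]
By \eqref{eq:gear}, we get $|\dot y_j|\leq2R+1$ and $|\dot x_j-B^j\dot\gamma|\leq5$. The proposition follows from \eqref{eq:gamma}.
\end{proof}

\subsection{Choice of the gear ratio and of the length}
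Rescale this orbit by \eqref{eq:scale} to a coupling $\eps'$ with
\begin{equation}\label{eq:window}
 1/8\leq R\sqrt{\eps'}\leq1/4.
\end{equation}
Its momenta are then at most $1/2+5\sqrt{\eps'}$, and the last one changes by at least $1/1600-10\sqrt{\eps'}$. If $\eps'$ is below an absolute constant, the orbit drifts in a time at most $8R^3/(\omega\nu)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $B=2$, $\nu=\nu_0/4$ and $\eps'=\eps$. Choose $n$ so that \eqref{eq:window} holds. Then $2n=\log_2(1/\eps)+O(1)$, and the drift time is $O(\eps^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Here the constants depend on $\sigma$. Take $\nu=\nu_0B^{-2}\ee^{-\sigma B}$. Each bond potential of \eqref{eq:V} then has $\|\cdot\|_\sigma$ at most $\Lambda=\ee^{32\sigma}$, and $1/\omega\leq C_1B$ with $C_1\geq2$. Put
\[
 n_*=\lfloor(N-3)/2\rfloor,\qquad B=\bigl\lceil C_1\sqrt\Lambda\,\eps^{-1/(N-6)}\bigr\rceil.
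\]
Since $n_*\geq2$ and $2(n_*-1)\geq N-6$, we have $B^{n_*}\omega\geq B^{n_*-1}/C_1\geq\sqrt{\Lambda/\eps}$.

Let $n$ be the least integer with $R=B^n\omega\geq\sqrt{\Lambda/\eps}$. Then $1\leq n\leq n_*$ and $R\leq B\sqrt{\Lambda/\eps}$. Take $\eps'=(4R)^{-2}\leq\eps/\Lambda$. The potential $(\eps'/\eps)V$ has bond norms at most one. With coupling $\eps$, it has an orbit that drifts in a time at most
\[
 8R^3/(\omega\nu)\leq\eps^{-3/2}\ee^{CB}\leq\eps^{-3/2}\exp\bigl(C'\eps^{-1/(N-6)}\bigr).
\]
Finally, add $N-2n-3$ uncoupled rotators at rest.
\end{proof}

\section{The range-four example: construction and drift time}\label{sec:four}
\subsection{The Hamiltonian}
Let $n$ be large, and put
\[
 \zeta=n^{-3},\quad\mu=\zeta^3,\quad\omega=1/\log(1/\mu),\quad P=4\pi\zeta^{-5},\quad m=n+\lceil\log_2(1/\zeta)\rceil.
\]
The sites carry the angles
\[
 y_0,w_0,x_0;\quad y_1,w_1,u_1,x_1;\quad\ldots;\quad y_n,w_n,u_n,x_n;\quad y_{n+1},\ldots,y_m,
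\]
in this order. With the abbreviations $w_{-1}=128y_0$, $u_0=16x_0$, $c_0=2^{-8}$, and $c_j=1$ for $j\geq1$, define
\begin{equation}\label{eq:V4}
\begin{split}
 V={}&\sum_{j=1}^m\cos(y_j-2y_{j-1})+\zeta^2\sum_{j=0}^n\cos(w_j-w_{j-1})
 +\sum_{j=0}^nc_j\bigl(\tfrac14\cos2u_j+\mu\cos u_j\sin w_j\bigr)\\
 &+\zeta^4\sum_{j=1}^n\Bigl[\frac{1+\cos u_j}2\cos(x_j-x_{j-1})+\frac{1-\cos u_j}2\cos(x_j+x_{j-1}-y_j)\Bigr].
\end{split}
\end{equation}
Grouping the terms by their leftmost site shows that $V/2$ has range four and degree $128$.

The $y_j$ form a gear train, with collective angle $Y$. The $w_j$ carry the slow clock $W=128Y$ along the chain. The pendulum $u_j$ selects one of two ways of locking $x_j$ to $x_{j-1}$.

\subsection{The reference motion}
For $0\leq j\leq n$ and $Z\geq0$ put
\[
 \Gamma_j(Z)=\int_0^Z\dist(s/P,2^{j+1}\ZZ)\,ds.
\]
Then $0\leq\Gamma_j'\leq2^j$ and $|\Gamma_j''|\leq1/P$. At multiples of $P$, the values of $\Gamma_j$ lie in $\frac P2\ZZ\subset2\pi\ZZ$.

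For $j\geq1$, the \emph{switching points} of index $j$ are $(2k-1)2^{j-1}P$, $k\geq1$. Let $\mathfrak n_j(Z)$ be the number of those that are at most $Z$. If $\mathfrak n_j$ is even, then $\Gamma_j'=\Gamma_{j-1}'$. If it is odd, then $\Gamma_j'=2^j-\Gamma_{j-1}'$. Consequently
\begin{equation}\label{eq:lock}
\begin{aligned}
 \Gamma_j(Z)-\Gamma_{j-1}(Z)&\in2\pi\ZZ&&\text{if }\mathfrak n_j(Z)\text{ is even},\\
 \Gamma_j(Z)+\Gamma_{j-1}(Z)-2^jZ&\in2\pi\ZZ&&\text{if }\mathfrak n_j(Z)\text{ is odd}.
\end{aligned}
\end{equation}
At a switching point both expressions lie in $2\pi\ZZ$ and have derivative zero. Within distance one of such a point, both are therefore within $1/P$ of $2\pi\ZZ$.

The additional forces on the gear train satisfy $|f_0|\leq128\zeta^2$, $|f_j|\leq\zeta^4$ for $1\leq j\leq n$, and $f_j=0$ for $j>n$. By Lemma~\ref{lem:gear},
\[
 |\ddot Y|\leq4^{-m}(128\zeta^2+2^{n+1}\zeta^4)\leq b:=2^{2-n}\zeta^6.
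\]
Define $\mathcal Y$ by this $b$, by $128\omega_0=3\omega/2$, and by $T=2^{n+7}P/\omega$. Since $bT=O(\zeta/\omega)=o(\omega)$, every $Y\in\mathcal Y$ satisfies
\[
 \omega\leq\dot W\leq2\omega,\qquad Y(T)\geq2^nP.
\]
The reference motions $\gamma_j(t)=\Gamma_j(Y(t))$ have $|\ddot\gamma_j|\leq1/P+2^nb\leq\zeta^5$.

\subsection{Phase locking}
We use the concave increasing widths
\[
 d_i=\frac34-\frac14\Bigl(1-\frac i{n+2}\Bigr)^2\in\Bigl[\frac12,\frac34\Bigr],\qquad0\leq i\leq n+2,
\]
and put $s_i=\sin(d_i-d_{i-1})>0$. Let $1\leq i\leq n+1$, $z_i=d_i$ and $|z_{i\pm1}|\leq d_{i\pm1}$. The sine increases on $[-3/2,3/2]$, and the second difference of $d_i$ is $-\frac12(n+2)^{-2}$. Hence, for any choice of signs,
\begin{equation}\label{eq:concave}
 \sin(z_i\pm z_{i-1})\geq s_i,\qquad\sin(z_i\pm z_{i+1})\geq-s_{i+1},\qquad s_i-s_{i+1}\geq\frac1{8n^2}.
\end{equation}
We now list the barriers. In the second and fourth steps we check the upper face, the lower one being symmetric.

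\emph{The gears.}
We take $|\psi_j|\leq\zeta$. Lemma~\ref{lem:gear} applies because $\sin\zeta\geq384\zeta^2$. Thus $|y_j-2^jY|\leq\zeta$ in the box.

\emph{The slow clock.}
We take $|w_j-W|\leq d_{j+1}$ for $0\leq j\leq n$. This also holds for $j=-1$, since $128\zeta\leq d_0$. The force on $w_j$ is
\[
 \zeta^2\bigl[\sin(w_j-w_{j-1})+\sin(w_j-w_{j+1})\bigr]-c_j\mu\cos u_j\cos w_j,
\]
without the second sine if $j=n$. By \eqref{eq:concave}, on the upper face it is at least $\zeta^2/(8n^2)-\zeta^3\geq128b\geq|\ddot W|$.

\emph{The pendulums.}
Each $u_j$, $0\leq j\leq n$, obeys \eqref{eq:pend} with $w=w_j$ and $|e|\leq16\zeta^4\leq\mu/16$. For $u_0$ we use \eqref{eq:track} with $\Gamma(W)=\Gamma_0(W/128)$. This gives $|x_0-\gamma_0|\leq d_0$.

For $j\geq1$ we use Lemma~\ref{lem:comm}, with $Z_k$ equal to $128$ times the $k$th switching point of index $j$. By \eqref{eq:count},
\begin{equation}\label{eq:gate}
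 |u_j-\pi\,\mathfrak n_j(Y)|\leq\mu
\end{equation}
whenever $Y$ is at distance at least one from these switching points.

\emph{The driven rotators.}
Put $z_j=x_j-\gamma_j$ for $0\leq j\leq n$. For $j\geq1$ we take $|z_j|\leq d_j$. Consider either of the two terms in the $j$th bracket of \eqref{eq:V4}. By \eqref{eq:lock} and \eqref{eq:gate}, its weight is at most $\mu^2$, or its reference phase is within $1/P$ of $2\pi\ZZ$. Since also $|y_j-2^jY|\leq\zeta$, the force on $x_j$ equals
\begin{align*}
 \zeta^4\bigl[&\lambda_j\sin(z_j-z_{j-1})+(1-\lambda_j)\sin(z_j+z_{j-1})\\
 &+\lambda_{j+1}\sin(z_j-z_{j+1})+(1-\lambda_{j+1})\sin(z_j+z_{j+1})+O(\zeta)\bigr].
\end{align*}
Here $\lambda_j=(1+\cos u_j)/2\in[0,1]$, and the terms with index $j+1$ are absent if $j=n$. By \eqref{eq:concave}, on the upper face this force is at least
\[
 \zeta^4\bigl(\tfrac18n^{-2}-Cn^{-3}\bigr)\geq\zeta^5\geq|\ddot\gamma_j|.
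\]

All the inequalities \eqref{eq:barrier} hold. Lemma~\ref{lem:barrier} gives an orbit that stays in the box on $[0,T]$.

\subsection{The drift time}
\begin{proof}[Proof of Theorem~\ref{thm:range}]
Along this orbit, the functions $y_j-2^jY$, $w_j-W$ and $x_j-\gamma_j$ are bounded by one. By \eqref{eq:count}, the $u_j$ have bounded oscillation on unit intervals. All these functions have second derivatives bounded by an absolute constant. So \eqref{eq:interp} gives
\[
 |p|_\infty\leq2^m\omega+C,\qquad|\dot x_n-\dot\gamma_n|\leq C.
\]
We have $\dot\gamma_n(0)=0$. At the time $T'\leq T$ when $Y=2^nP$, we have $\dot\gamma_n=2^n\dot Y\geq2^{n-7}\omega$.

Given a small $\eps$, take the least $n\geq2$ with $2^{n-7}\omega\sqrt{\eps/2}\geq2$, where $\omega=1/(9\log n)$. Then
\[
 2^n\omega\sqrt\eps\leq C,\qquad n=(\tfrac12+o(1))\log_2(1/\eps).
\]
The number of sites is $3n+m+3\leq3\log_2(1/\eps)$. Use the potential $V/2$ with coupling $\eps$, and rescale by \eqref{eq:scale}. The momenta are at most $C2^{m-n}\leq Cn^3\leq L^4$. The momentum of $x_n$ changes by at least $2-C\sqrt\eps\geq1$, in a time
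\[
 T'\sqrt{2/\eps}\leq C\eps^{-1}n^{15}\omega^{-2}\leq\eps^{-1}L^{16}.\qedhere
\]
\end{proof}

\section{Sharp stability scales}\label{sec:sharp}
For the comparison we recall the convex Nekhoroshev theorem \cite{LN92,P93} in the present setting. For fixed $N$ and $\sigma>0$ there are $c,C>0$ such that, for small $\eps$, all chains with $\|V_j\|_\sigma\leq1$ and all orbits with $|p(0)|_\infty\leq1$ satisfy
\[
 |p(t)-p(0)|_\infty\leq C\eps^{1/(2N)}\qquad\text{for }|t|\leq\exp(c\eps^{-1/(2N)}).
\]

\begin{corollary}\label{cor:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Fix $\sigma>0$ and $N\geq7$. Let $\mathfrak a_N$ be the supremum of the exponents $\mathfrak a$ such that, for all small $\eps$, no chain of range one with $\|V_j\|_\sigma\leq1$ has an orbit that drifts in a time at most $\exp(\eps^{-\mathfrak a})$. Then
\[
 \frac1{2N}\leq\mathfrak a_N\leq\frac1{N-6}.
\]
\item[(ii)] Fix $D\geq32$. Let $T_D(N,\eps)$ be the infimum of the drift times over all chains of range one and degree $D$. For small $\eps$ and $N\geq\log_2(1/\eps)+C$,
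\[
 cN^{-A}\eps^{-3/2}\leq T_D(N,\eps)\leq C\eps^{-3/2}.
\]
\item[(iii)] Fix $r\geq4$ and $D\geq128$. There are no $A,b>0$ such that, for all $N$ and all $\eps\leq N^{-A}$, every orbit with $|p(0)|_\infty\leq1$ of every chain of range $r$ and degree $D$ satisfies
\[
 |p(t)-p(0)|_\infty\leq N^A\eps^b\qquad\text{for }|t|\leq N^{-A}\eps^{-1-b}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (i) combines the estimate just recalled with Theorem~\ref{thm:exponent}.

The upper bound in (ii) is Theorem~\ref{thm:main}(b), with uncoupled rotators added. For the lower bound, a momentum that changes by at least $1/2000$ has modulus in $[1/4000,1]$ at one end of the time interval. Apply Theorem~\ref{thm:main}(a) from that end, with $\delta=1/4000$.

For (iii), multiply the potential of Theorem~\ref{thm:range} by $L^{-8}$ and rescale. The resulting orbit has $|p|_\infty\leq1$, and one momentum changes by at least $L^{-4}$ in a time at most $\eps^{-1}L^{20}$. Since $N=O(L)$, this contradicts the proposed estimate for small $\eps$.
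\end{proof}

\end{document}
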